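# On the Threshold for Soliton Attraction in Spin-Peierls Heisenberg Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the field-induced transition of the adiabatic $S=\frac12$ Heisenberg spin-Peierls chain from the dimerized phase (D) to the incommensurate phase (I). It has been expected that an arbitrarily small positive dispersion $\tilde K$ of the elastic energy makes solitons attract, and hence makes the transition first order. We show that a finite dispersion is needed. For the unfrustrated chain at strong dimerization $\delta$, we prove that the magnetization is continuous below $\tilde K_c\simeq\frac{3}{32}\sqrt{3(1-\delta)}$ and jumps above it. The proof allows every modulation with nonnegative exchange, and also gives finite adiabatic gaps in the I phase. For weak dimerization, a field-theoretic calculation places the onset of long-range attraction at $\tilde K_c=(0.583\pm0.009)K_0\xi^2$, where $K_0$ is the spring constant and $\xi$ the spin correlation length.

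## I. Introduction

Spin-Peierls compounds such as CuGeO$_3$ pass from a dimerized to an incommensurate phase in a magnetic field. The magnetization of the I phase is carried by solitons, which are domain walls of the dimerization with spin $\frac12$. The observed transition is weakly first order [1].

Theory has given both answers for the order. Cross [2] and Bhattacharjee *et al.* [3] obtained a first order transition. Free-fermion continuum models give a continuous one at $T=0$ [4,5], and Horovitz discussed lattice corrections to them [6].

The closest earlier work is the DMRG study of Heisenberg chains by Schönfeld, Bouzerar, Uhrig and Müller-Hartmann [7]. They found a continuous transition for a dispersionless elastic energy and a jump for $\tilde K=6K_0$. They expected solitons to attract for every $\tilde K>0$, but could not decide this numerically. Later studies include Refs. [8,9]. We know of no proof of the order of the transition for the interacting chain with adaptive modulation, and of no calculation of a threshold.

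It is a classical idea that the tails of domain walls fix the sign of their interaction and thereby the order of a lock-in transition [10]. In the isotropic chain a soliton has two tails with different decay lengths. The staggered magnetization makes parallel spins repel, while the distortion makes them attract. We show that the interaction changes sign when the two lengths cross.

Section II presents the results, Section III contains the proofs for strong dimerization, and Section IV gives a summary.

## II. Magnetization

We use the model of Ref. [7] with $J=1$ and $h=g\mu_{\rm B}H$ on a ring of $L$ sites,

$$
\hat G=\sum_i\Big[J_i\,{\bf S}_i\cdot{\bf S}_{i+1}+\alpha\,{\bf S}_i\cdot{\bf S}_{i+2}-hS_i^z+\frac{K_0}{2}\delta_i^2+\frac{\tilde K}{2}(\delta_i+\delta_{i+1})^2+P\delta_i\Big], \tag{1}
$$

where $J_i=1+\delta_i$. We minimize over all spin states and all $J_i\ge0$. This restriction excludes the ferromagnetic bonds that the linear spin-lattice coupling would permit at large distortion. The magnetization per site for $L\to\infty$ is $m(h)$.

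The pressure $P$ is the Lagrange multiplier of the constraint $\sum_i\delta_i=0$ used in Ref. [7]. We keep it at its value in the D phase. For finitely many solitons on an infinite chain the two prescriptions agree. At finite density a fixed length adds an energy of order $m^2$ (cf. Ref. [6]), which can spread a jump over a coexistence interval. As usual, we therefore define the order of the transition at fixed pressure.

### A. Strong Dimerization

Let $\alpha=0$. In the D phase the couplings alternate between $2-w$ and $w=1-\delta$. The dimers decouple at $K_0=\frac38$, and nearby $K_0=\frac38+\frac{21}{64}w+O(w^2)$ (Section III B). Define

$$
\tilde K_c=\frac{3}{32}\sqrt{3w}\simeq\frac34\sqrt{\frac{K_0-3/8}{7}} . \tag{2}
$$

**Theorem.** *Fix $0<\theta\le\frac12$. For all sufficiently small $w>0$ and $\tilde K\ge0$ there is a field $h_c$ close to $\frac34$ such that $m=0$ for $0\le h<h_c$, and the following holds.*

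*(a) If $\tilde K\le(1-\theta)\tilde K_c$, the interaction energy of solitons is positive at every distance. The transition is continuous: as $h\downarrow h_c$, $m(h)$ lies between two positive multiples of $1/|\ln(h-h_c)|$.*

*(b) If $\tilde K\ge(1+\theta)\tilde K_c$, solitons bind and $m(h)$ jumps at $h_c$.*

Part (a) disproves attraction at arbitrarily small dispersion.

Below, $c$ and $C$ denote positive constants that depend at most on $\theta$. We put $k_{\rm s}=\frac38$, $k_{\rm w}=\frac9{32}$ and

$$
t=\max(\tilde K,\tilde K_c/2),\qquad s=\tilde K+w,\qquad \lambda=\frac{(1+\sqrt t)\,t}{\sqrt{k_{\rm s}k_{\rm w}}} .
$$

Then $w\le Ct^2$, $s\le Ct$ and $\tilde K_c^2/(k_{\rm s}k_{\rm w})=w/4$. The last identity explains Eq. (2). Per dimer, the spin tail decays by a factor $w/4$ and the distortion tail by $\tilde K^2/(k_{\rm s}k_{\rm w})$.

Section III shows that for $h$ near $\frac34$ every minimizer consists of weakly coupled singlet dimers and polarized single spins (monomers). The monomers are the solitons. A *pattern* $\omega$ is an infinite sequence of such blocks with a finite number $N$ of monomers. Let $W(\omega)$ be its relaxed energy relative to the D phase, without the Zeeman term. A single monomer has $W=e_1=\frac38+O(s)$.

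Join two nonempty patterns with $n$ dimers between the last monomer of $\omega$ and the first monomer of $\omega'$. Their interaction is

$$
U_n=W(\omega,n,\omega')-W(\omega)-W(\omega').
$$

**Proposition.** *The following bounds hold uniformly in $\omega$ and $\omega'$.*

*(i) $U_0\ge cs^2$, and $-Cs^2\lambda^{2n}\le U_n\le Cs^2(Ct^2)^{n-1}$ for $n\ge1$.*

*(ii) In case (a), $U_n\ge cs^2q^n$ for all $n$, where $q=(1-\theta)w/4$.*

*(iii) In case (b), $U_{n_*}\le-cs^2\lambda^{2n_*}$ for $n_*=\lceil t^{-1/3}\rceil$.*

Because the bounds are uniform, they include all many-soliton forces.

*Proof of the Theorem.* Cutting or closing a ring costs $O(1)$. With $g_{\rm D}$ the energy per site of the D phase, we therefore have, for $h$ near $\frac34$,

$$
\min\langle\hat G\rangle=Lg_{\rm D}+\min_\omega\,[W(\omega)-hN/2]+O(1). \tag{3}
$$

Here the monomers of $\omega$ must fit into $L$ sites, and $m=N/2L$. Smaller fields are covered by the monotonicity of $m(h)$. Adding the monomers one by one gives $W=Ne_1+\sum_jU_{n_j}$.

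(a) Put $h_c=2e_1$. Since all $U_n>0$, we have $m=0$ for $h<h_c$. For $h>h_c$, note that $\sum n_j\le L/2$, so at least half of the spacings obey $n_j\le L/(N-1)$. A minimizer does at least as well as the D phase, so (ii) gives $cs^2q^{1/2m}\le h-h_c$. This is the upper bound on $m$.

By (i), a spacing $n=O(|\ln(h-h_c)|)$ achieves $U_n\le(h-h_c)/4$. An equidistant pattern then gains at least $(h-h_c)/(8n+4)$ per site. The minimizer gains at most $m(h-h_c)$, so $m\ge1/(8n+4)$.

(b) Put $h_c=2\inf_\omega W/N$, which is $\frac34+O(s)$ by (i). Again $m=0$ for $h<h_c$. By (i) and (iii) there is an $R\ge n_*$ such that replacing any spacing $n>R$ by $n_*$ lowers $W$. The infimum is thus approached by patterns with all spacings at most $R$.

Joining copies of such a pattern at spacing $n_*$ does not raise $W/N$. For $h>h_c$ the gain per site is therefore at least $(h-h_c)/(4R+2)$. It is also at most $m(h-h_c)$. Hence $m\ge1/(4R+2)$ arbitrarily close to $h_c$. ∎

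### B. Weak Dimerization

This subsection uses continuum field theory and is not mathematically rigorous. We take $\alpha=\alpha_c\approx0.241$, where the marginal interaction vanishes. Smaller $\alpha$ brings logarithmic corrections.

With $\delta_i=(-1)^i\phi(x)$, the elastic energy is $\frac12\int(K_0\phi^2+\tilde K\phi'^2)\,dx$. The field $\phi$ couples to the dimerization operator $\mathcal O$, which has dimension $d=\frac12$ [11]. For $\phi=\delta$ and unit spin velocity we use three exact results on the resulting sine-Gordon model.

- The particles are a triplet of mass $M=1/\xi\propto\delta^{2/3}$ and a singlet of mass $\sqrt3M$ [12].
- The ground state energy density is $e=-M^2/(4\sqrt3)$ [13], as used for spin-Peierls chains in Ref. [14].
- Cardy's sum rule [15] for central charge 1 reads $1=3\pi(2-d)^2\delta^2\int d^2r\,r^2\langle\mathcal O(r)\mathcal O(0)\rangle_{\rm conn}$.

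Let $\chi(k)$ be the static susceptibility of $\mathcal O$. Since $e\propto\delta^{4/3}$, the equilibrium condition $K_0\delta=-e'$ gives

$$
\chi(0)=-e''=\frac{M^2}{9\sqrt3\,\delta^2}=\frac{K_0}{3}. \tag{4}
$$

The operator $\mathcal O$ creates only singlets, whose invariant mass is at least $\sqrt3M$. Its Källén–Lehmann representation is therefore

$$
\chi(k)=\frac{K_0}{3}\int\frac{d\nu(u)}{1+uk^2\xi^2},
$$

with a probability measure $\nu$ on $0<u\le\frac13$. The singlet particle is an atom at $u=\frac13$. The integral in the sum rule equals $4\chi(0)\xi^2\bar u$, where $\bar u=\int u\,d\nu$. Equation (4) then yields the exact moment

$$
\bar u=\frac{1}{\sqrt3\,\pi}. \tag{5}
$$

Small distortions have the propagator $[K_0+\tilde Kk^2-\chi(k)]^{-1}$. Its poles lie at real $k^2$, because the imaginary part of the denominator has the sign of ${\rm Im}\,k^2$. On $k=i\mu$ the denominator falls monotonically from $2K_0/3$ to $-\infty$ as $\mu$ rises to $\sqrt3M$. The distortion tail thus decays with the unique root of

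$$
K_0-\tilde K\mu^2=\chi(i\mu),\qquad 0<\mu<\sqrt3M, \tag{6}
$$

and this pole has positive residue.

Far from its core, a soliton acts as a source of distortion. It is also a source of the triplet field, proportional to its spin ${\bf s}$. Neighbouring solitons are mirror images under reflection about a bond. The distortion is even under this reflection and the staggered magnetization is odd. Eliminating both fields gives the leading term in each channel,

$$
V(l)\simeq A\,{\bf s}_1\cdot{\bf s}_2\,e^{-l/\xi}-B\,e^{-\mu l}. \tag{7}
$$

The constants $A$ and $B$ are squared source strengths times positive residues. No symmetry makes them vanish, and we assume that they do not.

In a field ${\bf s}_1\cdot{\bf s}_2=\frac14$. Distant solitons therefore repel for $\mu\xi>1$ and attract for $\mu\xi<1$. By Eq. (6) the sign changes at

$$
\tilde K_c=K_0\xi^2\Big[1-\frac13\int\frac{d\nu(u)}{1-u}\Big].
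$$

Jensen's inequality bounds the integral below by $1/(1-\bar u)$. The inequality $1/(1-u)\le1+\frac32u$ on $[0,\frac13]$ bounds it above. With Eq. (5),

$$
0.574<\frac23-\frac1{2\sqrt3\,\pi}\le\frac{\tilde K_c}{K_0\xi^2}\le1-\frac{1}{3-\sqrt3/\pi}<0.592 . \tag{8}
$$

Above this threshold the transition is first order. Below it distant solitons repel, although Eq. (7) does not exclude binding at distances of order $\xi$.

Published data provide a check. At $\tilde K=0$, Eq. (6) reads $\int d\nu/(1-uy)=3$ with $y=\mu^2\xi^2$. The integral is at most $1+\bar uy/(1-y/3)$, so $2/(\bar u+\frac23)\le y<3$. A profile $\tanh(x/\xi_{\rm d})$ has $\mu=2/\xi_{\rm d}$, which gives $1.15<\xi_{\rm d}/\xi<1.31$. Uhrig *et al.* [9] discovered the difference between the two widths by DMRG. Their fit $1.06+0.77\alpha$ for the ratio gives $1.25$ at $\alpha_c$.

### C. Adiabatic Gaps

Reference [7] found numerically that changing $S^z$ by $\pm1$ at frozen modulation costs finite energies $\Delta_\pm$. In the regime of the Theorem this follows from Lemma 1 and the gap estimate in Section III B. Every minimizer with $h$ in a fixed neighbourhood of $\frac34$ has $\Delta_\pm\ge\frac12$, uniformly in $L$. This holds on both sides of $h_c$ and for either order of the transition.

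## III. Details of the Proof

We first fix a small $\eta>0$, depending on $\theta$, and then take $t$ and $|h-\frac34|$ small. With $p=K_0-P$, the derivative of the lattice terms in Eq. (1) with respect to $J_i$ is

$$
K_0J_i-p+\tilde K(J_{i-1}+2J_i+J_{i+1}-4). \tag{9}
$$

Both $p$ and $K_0-\frac38$ are $O(w)$, by Eq. (15) below.

### A. Reduction to Monomers and Dimers

**Lemma 1.** *In every minimizer, each $J_i$ is within $\eta$ of $0$ or of $2$, and no two adjacent bonds are close to $2$.*

*Proof.* Let $Q_i=\frac14-{\bf S}_i\cdot{\bf S}_{i+1}$ be the singlet projector and put $x_i=\max\{0,(4\langle Q_i\rangle-1)/3\}$. By Eq. (9), minimality implies that the $J_i$ are bounded and $J_i=2x_i+O(t)$. Up to a constant and $O(t)$ per bond, the lattice energy is $\frac3{16}J_i^2$.

Take a bond $i$ with $x=x_i>0$ whose neighbours have $y_\pm=x_{i\pm1}\le x$. Set $J_i=2$ and $J_{i\pm1}=0$. We compare the minimizer $\psi$ with two trial states, omitting errors $O(t+|h-\frac34|)$.

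The first trial state is $Q_i\psi$, normalized. This use of the eigenvalue equation on one bond is adapted from Bakshi *et al.* [16]. Only the two adjacent bonds fail to commute with $Q_i$. Since $\|Q_iQ_{i\pm1}\|=\frac12$,

$$
|\langle Q_iQ_{i\pm1}\rangle|\le\tfrac12\sqrt{\langle Q_i\rangle\langle Q_{i\pm1}\rangle}.
$$

Now use $\langle Q_i\hat H\rangle=E\langle Q_i\rangle$ for the spin Hamiltonian $\hat H$. Projecting and cutting the two bonds raises the spin energy by at most $\sum_\pm J_{i\pm1}\big[\frac12\sqrt{\langle Q_{i\pm1}\rangle/\langle Q_i\rangle}-\frac14\big]$. Adding the changes of $J_i$ and of the lattice energy, minimality requires

$$
\sum_\pm y_\pm b(y_\pm)\ge\tfrac34(1-x)^2,\qquad b(y)=\sqrt{\frac{1+3y}{1+3x}}-\frac12-\frac34y . \tag{10}
$$

The second trial state is a singlet on bond $i$ times the reduced state of all other spins. Each of the three bonds originally contributes $-\frac34x_j^2$. The loss of Zeeman energy is at most $h(1-\langle Q_i\rangle)$. Hence

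$$
y_+^2+y_-^2\ge(1-x)(x+\tfrac14). \tag{11}
$$

We claim that (10) and (11) force $x=1$ and $y_\pm=0$. Put $\sigma=\sqrt{3(1-x)}$ and suppose $\sigma>0$. From (11) and $y_\pm\le x$ we get $12x^2-3x-1\ge0$, so $\sigma<1.3$.

The concave function $b$ vanishes at $y_*=2\sigma/[3(2-\sigma)]$ with slope $-3\sigma/[4(2+\sigma)]$. Bounding $b$ by this tangent turns (10) into

$$
\sum_\pm y_\pm(y_*-y_\pm)\ge\sigma^3(2+\sigma)/9 . \tag{12}
$$

The left side is at most $y_*^2/2$, so $\sigma(2+\sigma)(2-\sigma)^2\le2$. This product is log-concave and exceeds 2 at $\sigma=\frac13$ and at $\sigma=1.3$. Thus $\sigma<\frac13$.

Inequality (12) also gives $\sum y_\pm^2\le y_*\sum y_\pm$, hence $\sum y_\pm^2\le2y_*^2$. Together with (11) this means $(15-4\sigma^2)(2-\sigma)^2\le32$, which is false for $\sigma<\frac13$. So $x=1$. Then $b(y)<0$ for $y>0$, and (10) gives $y_\pm=0$.

Now restore the small errors. By compactness, any local maximum with $x>\eta/3$ has $1-x<\eta/3$ and $y_\pm<\eta/3$. Every bond with $x_i>\eta/3$ is a local maximum. Otherwise, moving uphill from it would reach a local maximum with a neighbour above $\eta/3$. ∎

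### B. Cluster Expansion

Bonds inside dimers are called strong, and bonds between blocks weak. The *box* of a pattern is the set of couplings with $|J_i-2|\le\eta$ on strong bonds and $0\le J_i\le\eta$ on weak bonds. At $h=\frac34$, each isolated block has a unique ground state and a gap of at least $\frac34$.

We use the following published results. Consider $\ell$ sites with identical on-site Hamiltonians, each having a unique ground state and gap $\Delta$, perturbed by bounded nearest-neighbour terms of strength $\epsilon$. For $|\epsilon|$ below an $\ell$-independent bound, the ground state is unique with gap $\Delta-O(\epsilon)$ [17]. Its energy continues analytically, as an eigenvalue, to complex $\epsilon$ [18].

These results apply here after adding to each block an idle block of the other kind. A ring can be folded into a chain.

Let $E_I$ be the ground state energy of an isolated interval $I$ of $\ell$ blocks, with the Zeeman term $-hN/2$ removed. The continued eigenvalue is bounded by $C\ell$. Cauchy's estimate and polarization of the Taylor terms make $E_I$ jointly analytic, with such a bound, in a polydisc of fixed radius. The variables are all couplings and any $z$-fields $f,f'$ on the end spins.

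First-order perturbation theory gives, for a weak bond $k$,

$$
\partial_kE_I\big|_{J_k=0}=\langle S^z_k\rangle_{\rm left}\,\langle S^z_{k+1}\rangle_{\rm right}. \tag{13}
$$

Let $Z_k$ set $J_k=0$, and define the usual linked-cluster weights $\Phi_I=\prod_k(1-Z_k)E_I$. The product runs over the weak bonds inside $I$. The exchange energy is $\sum_I\Phi_I$, and the Schwarz lemma gives

$$
|\Phi_I|\le C^\ell\prod_kJ_k^{\nu_k}, \tag{14}
$$

with $C$ independent of $\eta$. In general $\nu_k=1$. Without end fields, $\nu_k=2$ whenever $I$ has only dimers on one side of $k$, because that side is a singlet and (13) vanishes. Derivatives obey the same bounds, with each $\partial_k$ lowering a positive $\nu_k$ by one.

Write m for a monomer and d for a dimer, and number the bonds consecutively with bond 1 weak. Up to second order in the weak couplings, the only weights are

$$
\Phi_{\rm d}=-\tfrac34J_2,\quad \Phi_{\rm mm}=\tfrac14J_1,\quad \Phi_{\rm md}=-\frac{3J_1^2}{16J_2},\quad \Phi_{\rm dd}=-\frac{3J_1^2}{16(J_0+J_2)},\quad \Phi_{\rm mdm}=\frac{J_1J_3}{8J_2},
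$$

and their mirror images. With Eq. (9), stationarity of the dimerized couplings $J^{\rm D}$ gives

$$
p=\tfrac9{32}w+O(w^2),\qquad K_0=\tfrac38+\tfrac{21}{64}w+O(w^2). \tag{15}
$$

Let $\mathcal G(J)$ be the lattice energy plus $\sum_I\Phi_I$, with $g_{\rm D}$ subtracted for each site and the terms summed block by block. Up to errors $O(\eta+t)$ in each row sum, its Hessian has the following diagonal entries:

| bond | strong | dd | md | mm |
|---|---|---|---|---|
| entry | $k_{\rm s}=3/8$ | $k_{\rm w}=9/32$ | $3/16$ | $3/8$ |

To the same accuracy, the only off-diagonal entry is $\frac1{16}$, between the weak bonds of an mdm. The Hessian is thus diagonally dominant, and $\mathcal G$ is uniformly convex on the box. It has a unique minimizer with square-summable tails, and its minimum is $W(\omega)$. Without monomers, $\mathcal G\ge c\|J-J^{\rm D}\|_2^2$.

On mm bonds the gradient is close to $\frac14$, so the minimizer has $J_i=0$ there. On the other bonds let $u_i$ be the deviation from $2-w$ or $w$. At $u=0$ the gradient is $O(s)$, and at the minimizer $u_i\,\partial_i\mathcal G\le0$. Diagonal dominance gives

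$$
\sup_i|u_i|\le Cs. \tag{16}
$$

### C. Spin Exchange Between Solitons

Consider a segment of $n\ge1$ dimers between two monomers. Number its bonds $1,\dots,2n+1$, so that the odd ones are weak. Let $X$ be the sum of $\Phi_I$ over all intervals containing both monomers. Uniform convexity and Eq. (16) hold for $\mathcal G-X$ as well.

**Lemma 2.** *Throughout the box, $X=J_1J_3\cdots J_{2n+1}\,\big(\frac14+O(\eta)\big)^{n+1}$. In particular $X\ge0$.*

*Proof.* We use a renewal argument of Ornstein–Zernike type. On any finite piece of the chain containing both monomers, $X=\prod_k(1-Z_k)E$, with $k=1,3,\dots,2n+1$. Split each $1-Z_k$ into the term linear in $J_k$ and the remainder.

By (13), which also holds with end fields, each resulting term factorizes at its linear bonds. A piece between two linear bonds contributes $\partial_f\partial_{f'}E$, and an outer piece contributes $\partial_fE$. A single dimer gives $1/(2J_i)$. An outer piece ending at the monomer gives $\frac12+O(\eta)$. The term with all bonds linear therefore has the stated form.

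A remainder is divisible by $J_k^2$. By the estimate leading to (14), a maximal run of $r$ remainders changes the all-linear term by a factor $z$ with $|z|\le(C\eta)^r$. Sums over cluster extensions beyond the monomers converge geometrically, so this bound is uniform in the size of the piece.

Let $Y_j$ be the total relative weight of all choices of runs among the first $j$ weak bonds. Then

$$
Y_j=Y_{j-1}+\sum_{r=1}^jz_{j,r}Y_{j-r-1},\qquad Y_0=Y_{-1}=1 .
$$

By induction, $|Y_j/Y_{j-1}-1|\le\sum_r(2C\eta)^r=O(\eta)$. ∎

### D. Distortion Tails

**Lemma 3.** *Let $J$ minimize $\mathcal G-X$. The case $n=\infty$, with $X=0$, describes the tail beyond the last monomer. Then*

$$
J_1=\tfrac{16}{3}(p+2\tilde K)+O(s^2),\qquad |u_i|\le Cs\,(\lambda^{i-1}+\lambda^{2n+1-i})\quad(1\le i\le 2n+1). \tag{17}
$$

*In case (b) with $n=\infty$, also $(-1)^{i-1}u_i\ge cs\lambda^{i-1}$ for $2\le i\le n_*+1$.*

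*Proof.* The gradient on bond 1 is $\frac3{16}J_1-p-2\tilde K+O(s^2)$. This gives $J_1$.

Suppose the inner weak bonds are at most $\epsilon$. For distinct $i,j$ between 2 and $2n$, Eq. (14) with $\nu_k=2$ on the segment gives

$$
\sum_{I\not\ni1,\,2n+1}|\partial_i\partial_j\Phi_I|\le(C\epsilon)^{|i-j|},\qquad \sum_{I\ni1,\ I\not\ni2n+1}|\partial_i\Phi_I|\le Cs^2(C\epsilon)^{i-2}. \tag{18}
$$

The mirror image of the second bound also holds. So do both bounds when the monomers are replaced by a continuation of the dimers.

Subtracting the stationarity equation of the D phase, we obtain for $2\le i\le2n$

$$
\partial_i(\mathcal G-X)=(k_i+O(t))u_i+\tilde K(u_{i-1}+u_{i+1})+\sum_{j\ne i}M_{ij}u_j+F_i . \tag{19}
$$

Here $k_i$ is $k_{\rm s}$ for even $i$ and $k_{\rm w}$ for odd $i$. The entries $M_{ij}$ obey the first bound in (18), and $F_i$ obeys the second plus its mirror image. Since $u_i\,\partial_i(\mathcal G-X)\le0$, the first term of (19) is bounded in modulus by the sum of the others.

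With $\epsilon=Cs$, this and (16) give $|u_i|\le Cst$. We may therefore take $\epsilon=Ct^2$.

Put $\rho_i=\lambda^{i-1}+\lambda^{2n+1-i}$ and $z_i=\sqrt{k_i}\,|u_i|/(s\rho_i)$. These numbers are already bounded on the two bonds at each end. We have $\rho_{i-1}+\rho_{i+1}\le(\lambda+\lambda^{-1})\rho_i$ and $\rho_j\le\lambda^{-|i-j|}\rho_i$. For $3\le i\le2n-1$, Eq. (19) then gives

$$
z_i\le\frac{1+O(t)}{1+\sqrt t}\,\sup_jz_j+Ct .
$$

Hence $\sup z\le C$. For $n=\infty$, add a positive constant to $\rho_i$ to make the supremum finite, and then let it tend to zero.

In case (b) we have $t=\tilde K$, $u_1=\frac{32}{3}t+O(t^2)$ and $F_2=\frac3{64}J_1^2+O(t^3)$. Equation (19) gives $u_2\le-ct^2$. The gradient (19) is zero for even $i$ and nonnegative for odd $i$. For $i\ge3$ the bounded numbers $y_i=(-1)^{i-1}\sqrt{k_i}\,u_i/(s\lambda^{i-1})$ therefore satisfy

$$
y_i\ge\frac{y_{i-1}}{1+\sqrt t}-Ct\ge y_{i-1}-C\sqrt t .
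$$

Since $y_2\ge c$ and $n_*\sqrt t\to0$, the claim follows. ∎

### E. Proof of the Proposition

For $n\ge1$, cut the chain between bonds $n$ and $n+1$. Let $A$ be a left half, with its couplings, that contains $\omega$, and let $B$ be a right half that contains $\omega'$. Let $A'$ and $B'$ be matching halves without monomers. Assume $|u_i|\le Cs\lambda^{i-1}$ for $1\le i\le n$ in $A$ and $A'$, and $|u_i|\le Cs\lambda^{2n+1-i}$ for $n<i\le2n+1$ in $B$ and $B'$. We claim that

$$
\begin{aligned}
&\mathcal G(AB)+\mathcal G(A'B')-\mathcal G(AB')-\mathcal G(A'B)\\
&\qquad=X(AB)+\tilde K\,(u_n^A-u_n^{A'})(u_{n+1}^B-u_{n+1}^{B'})+\mathcal R ,
\end{aligned}\tag{20}
$$

where $|\mathcal R|\le Cs^2\lambda^2$ for $n=1$ and $|\mathcal R|\le Cts^2\lambda^{2n}$ for $n\ge2$.

Terms that depend on only one half cancel, and the lattice energy leaves the displayed product. The remaining intervals are estimated by (14) and (18).

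- Intervals containing neither end bond contribute at most $Cs^2\lambda^{2n}\sum_{i\le n<j}(Ct^2/\lambda)^{j-i}$.
- Intervals containing bond 1 but not bond $2n+1$ contribute at most $\sum_{j>n}Cs^3(Ct^2)^{j-2}\lambda^{2n+1-j}\le Cs^2\lambda^{2n}(Ct)^{n-1}$. The mirror class obeys the same bound.
- Intervals containing both end bonds give $X$ in $AB$. In the other three chains they have $\nu_k=2$ throughout the segment and contribute at most $Cs^4(Ct^2)^{2n-2}$.

This proves (20). The elastic product in it is $O(s^2\lambda^{2n})$.

**Lower bounds.** Take $AB=J^0$, the minimizer of $\mathcal G-X$, and $A'B'=J^{\rm D}$. Lemma 3 supplies the hypotheses of (20). We have $\mathcal G(AB')\ge W(\omega)$, $\mathcal G(A'B)\ge W(\omega')$ and $\mathcal G(A'B')=0$. By uniform convexity, every $J$ in the box satisfies

$$
\mathcal G(J)-W(\omega)-W(\omega')\ge X(J)+c\|J-J^0\|_2^2-Cs^2\lambda^{2n}. \tag{21}
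$$

Since $X\ge0$, this gives the lower bound in (i) for $n\ge1$.

In case (a), $\lambda^2\le q$ and $s^2\le Cw$. By (17), the end bonds of $J^0$ are at least $cs$ and its inner weak bonds equal $w(1+O(t))$. There are two possibilities.

- If $J_k\ge(1-\theta/4)J_k^0$ on all weak bonds of the segment, Lemma 2 gives $X\ge cs^2q^{n-1}$.
- Otherwise the square in (21) is at least $cs^2$ for $n=1$, and at least $cw^2\ge cs^2q^{n-1}$ for $n\ge2$.

Either term dominates $Cs^2\lambda^{2n}\le C\lambda^2s^2q^{n-1}$. This proves (ii) for $n\ge1$.

**Upper bounds.** Now let $AB'$ and $A'B$ be the minimizers for $\omega$ and $\omega'$, with tails $u^{\rm L}$ and $u^{\rm R}$. Equation (20) gives

$$
U_n\le X(AB)-\mathcal G(A'B')+\tilde K(u_n^{\rm L}-u_n^{\rm R})(u_{n+1}^{\rm R}-u_{n+1}^{\rm L})+\mathcal R . \tag{22}
$$

With Lemma 2 and $\mathcal G(A'B')\ge0$, this is the upper bound in (i).

In case (b) take $n=n_*$. By Lemma 3, the first bracket in (22) has the sign $(-1)^{n-1}$. Reflecting the whole pattern about bond $n+1$ leaves $U_n$ unchanged and reverses the second bracket. We may thus assume that the product is nonpositive. Lemma 3 also gives

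$$
\mathcal G(A'B')\ge c\,(u^{\rm L}_{n+1})^2\ge cs^2\lambda^{2n}.
$$

The inner weak bonds of $AB$ are at most $w+Ct^3$, and $w/4\le\lambda^2/(1+\theta)^2$. By Lemma 2,

$$
X(AB)\le Cs^2\lambda^{2n}\,t^{-2}(1+\theta)^{-n}.
$$

At $n=n_*$ both $X$ and $\mathcal R$ are therefore $o(s^2\lambda^{2n})$ as $t\to0$. This proves (iii).

**Adjacent monomers.** For $n=0$ the minimizer $AB$ has $J_1=0$ on the bond between the two monomers. Take $A'$ and $B'$ from the D phase. If $J_1=0$ in all four chains, the left side of (20) vanishes exactly.

In $AB'$ and in $A'B$, switching on $J_1=O(s)$ changes $\mathcal G$ by $\frac3{32}J_1^2-(p+2\tilde K)J_1+O(s^3)$. The chain $A'B'$ with $J_1=0$ has $\mathcal G=\frac12k_{\rm w}w^2+O(s^3)$. Optimizing $J_1$ and using (15),

$$
U_0\ge\tfrac{16}{3}(p+2\tilde K)^2-\tfrac{16}{9}p^2-Cs^3\ge cs^2 .
$$

This completes (i) and (ii). ∎

The repulsion in case (a) is not caused by the restriction $J_i\ge0$. For two solitons with $n\ge3$, the minimizer obeys $c\|J-J^0\|_2^2\le X(J^0)=o(w^2)$. The tail bound (17) applies in the same way outside the pair, so all couplings are strictly positive. The minimizer therefore solves the unrestricted self-consistency equations.

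## IV. Summary and Discussion

In the Heisenberg spin-Peierls chain, distant solitons attract only when their distortion tail is longer than their spin tail. This requires a finite dispersion of the elastic energy, contrary to the expectation of Ref. [7].

For $\alpha=0$, small $1-\delta$ and small $\tilde K$, we proved this in the thermodynamic limit, without an ansatz for the modulation. The transition changes from continuous, with an inverse-logarithmic onset, to first order at the asymptotically exact threshold (2). The adiabatic gaps stay finite in both cases.

For weak dimerization, field theory gives the threshold (8) for long-range attraction. In this limit $\tilde K_c/K_0$ grows like $\xi^2$, so dispersion becomes less effective as the dimerization gets weaker.

For CuGeO$_3$, the value $\xi\approx8$ [9] would require $\tilde K\approx37K_0$. This is only a rough estimate, since the frustration of that compound exceeds $\alpha_c$. It suggests that a moderate dispersion is not enough to explain the observed jump. A proof at intermediate dimerization, and the regime $\alpha>\alpha_c$, remain open.

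## References

1. V. Kiryukhin, B. Keimer, J. P. Hill and A. Vigliante, Phys. Rev. Lett. **76**, 4608 (1996).
2. M. C. Cross, Phys. Rev. B **20**, 4606 (1979).
3. S. M. Bhattacharjee, T. Nattermann and C. Ronnewinkel, Phys. Rev. B **58**, 2658 (1998).
4. A. I. Buzdin, M. L. Kulić and V. V. Tugushev, Solid State Commun. **48**, 483 (1983).
5. M. Fujita and K. Machida, J. Phys. Soc. Jpn. **53**, 4395 (1984).
6. B. Horovitz, Phys. Rev. B **35**, 734 (1987).
7. F. Schönfeld, G. Bouzerar, G. S. Uhrig and E. Müller-Hartmann, Eur. Phys. J. B **5**, 521 (1998); cond-mat/9803084.
8. G. S. Uhrig, cond-mat/9904387; W. Yu and S. Haas, cond-mat/9909093.
9. G. S. Uhrig, F. Schönfeld, J.-P. Boucher and M. Horvatić, cond-mat/9902272.
10. A. E. Jacobs and M. B. Walker, Phys. Rev. B **21**, 4132 (1980); M. E. Fisher and A. M. Szpilka, Phys. Rev. B **36**, 644 (1987).
11. M. C. Cross and D. S. Fisher, Phys. Rev. B **19**, 402 (1979).
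12. I. Affleck, cond-mat/9705127, and references therein.
13. C. Destri and H. J. de Vega, Nucl. Phys. B **358**, 251 (1991); Al. B. Zamolodchikov, Int. J. Mod. Phys. A **10**, 1125 (1995).
14. E. Orignac and R. Chitra, cond-mat/0407561.
15. J. L. Cardy, Phys. Rev. Lett. **60**, 2709 (1988).
16. A. Bakshi, A. Basu, P. Kothari and A. Li, arXiv:2605.14994.
17. D. A. Yarotsky, J. Math. Phys. **45**, 2134 (2004); restated as Theorem 1 of math-ph/0411042.
18. S. Del Vecchio, J. Fröhlich, A. Pizzo and S. Rossi, arXiv:1908.07486, main theorem.
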